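\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[hmarginratio=1:1,hscale=0.75]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ddt}{\frac{d}{dt}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Crystal surfaces with peaks and valleys]{Global solutions and finite-time flattening for crystal surfaces with peaks and valleys in the attachment-detachment-limited regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fourth-order singular parabolic equation, infinite mobility, facets, local energy inequality, weak-strong uniqueness, extinction time}

\begin{abstract}
We study the height equation
\[
h_t=-\nabla\cdot\Big(\frac1{|\nabla h|}\nabla\,\nabla\cdot\Big(\beta\frac{\nabla h}{|\nabla h|}+|\nabla h|\nabla h\Big)\Big)
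\]
for a crystal surface in the attachment-detachment-limited regime. Its mobility is infinite at peaks, valleys and facets, and global solutions were known only for monotone one-dimensional profiles. We construct a global weak solution for every periodic initial surface of finite energy, in two space dimensions when $\beta=0$ and in one space dimension for all $\beta\ge0$. For $\beta=0$ we prove weak-strong uniqueness. For $\beta>0$ we prove that every weak solution without average tilt becomes flat in finite time, with upper and lower bounds on that time whose constants are both optimal.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
A crystal surface below its roughening temperature relaxes because its steps exchange atoms across the terraces. The standard macroscopic model uses the energy $\int\beta_1|\nabla h|+\beta_3|\nabla h|^3$ of the height $h$; see \cite{Kohn}. After a change of time unit, with $\beta=\beta_1/(3\beta_3)$, it becomes
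\[
F(h):=\int E(\nabla h)\,dx,\qquad E(p):=\beta|p|+\tfrac13|p|^3,
\]
and the surface moves by $h_t=\nabla\cdot(M\nabla\mu)$, where $\mu=\delta F/\delta h$ is the chemical potential. In the diffusion-limited regime $M=1$. The equation is then a convex gradient flow in $H^{-1}$, and Giga and Kohn \cite{GK} proved that its solutions flatten in finite time. In the attachment-detachment-limited (ADL) regime $M=1/|\nabla h|$. Writing $m:=|\nabla h|$ and denoting the flux by $j$, we have
\begin{equation}\label{eq}
h_t+\nabla\cdot j=0,\qquad mj=-\nabla\mu,\qquad \mu=-\nabla\cdot z,\qquad z\in\partial E(\nabla h).
\end{equation}
The analysis of \eqref{eq}, with or without the $\beta$-term, was posed as an open problem in \cite{Kohn} and again in \cite{GLLX}.

The existing theory concerns monotone profiles in one dimension. There the height $r$ can serve as the independent variable, and the slope solves $m_t=-\frac23m^2(m^3)_{rrrr}$; see \cite{AKW}. Gao, Liu and Lu \cite{GLL} constructed weak solutions of this equation. Gao, Liu, Lu and Xu \cite{GLLX} recast it as a maximal monotone evolution in which $1/m$ may be a measure. Liu and Xu \cite{LX} treated a multi-dimensional analogue of the slope equation, which is a different problem from \eqref{eq}. The change of variables is lost as soon as the surface has a peak, or depends on two variables. For general surfaces, Xu \cite{Xu} and Price and Xu \cite{PX} studied the slope-dependent mobility of \cite{MK}, which is bounded and so gives an estimate of the flux. In \eqref{eq} the energy gives no estimate of the flux where $\nabla h=0$.

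We ask two questions. Does \eqref{eq} have a global solution for a surface with peaks and valleys? If so, does the surface flatten in finite time?

\subsection{Formal observations and setup}
Let $d\in\{1,2\}$ and $\T^d=\R^d/\mathbb Z^d$. We fix an average tilt $P\in\mathbb Z^d$ and write $h=P\cdot x+u$, where $u$ is periodic with mean zero. Thus $P=0$ describes a corrugated flat surface and $P\ne0$ a vicinal one. Integrals are over $\T^d$ unless indicated, $E$ stands for $E(\nabla h)$, and $F_0:=F(h_0)$ is the initial energy.

A \emph{test function} is a smooth function $\eta(x,r,t)$ on $\T^d\times\R\times I$, where $I\subset(0,\infty)$ is an open interval. In formulas, $\eta$ and its partial derivatives $\eta_x,\eta_r,\eta_t,\dots$ are evaluated at $r=u(x,t)$. The symbol $\nabla$ is the total gradient, so $\nabla\eta=\eta_x+\eta_r\nabla u$.

\medskip\noindent{\bf Observation 1.}
The energy decays at the rate $D:=\int m|j|^2$. This bounds $m^{1/2}j$ and not $j$. So there is no estimate of $h_t$, and the conservation law cannot be tested against arbitrary functions.

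\medskip\noindent{\bf Observation 2.}
It can be tested against functions that depend, locally, on $h$ alone. We call $\eta$ a \emph{level function} if $\eta_{xr}=P\eta_{rr}$ in a neighborhood of the graph of $u$. Then $\nabla\eta_r=\eta_{rr}\nabla h$, and \eqref{eq} gives
\begin{equation}\label{mass}
\ddt\int\eta=\int\eta_t+\eta_{rr}\,\nabla h\cdot j .
\end{equation}
Examples are $\eta=r$ and $\eta=\Phi(r+P\cdot x)$, with $\Phi$ $1$-periodic, or arbitrary if $P=0$. Different functions $\Phi$ may be used on different hills.

\medskip\noindent{\bf Observation 3.}
Let $\beta=0$, so that $z=m\nabla h$. The first variation of $\int\eta E$ is
\[
\phi:=-\nabla\cdot(\eta z)+\eta_rE=\eta\mu+\psi,\qquad \psi:=\eta_rE-z\cdot\nabla\eta .
\]
Put $X:=\mu\nabla\eta+\nabla\psi$, so that $\nabla\phi=\eta\nabla\mu+X$. Formally, \eqref{eq} gives equality in
\begin{equation}\label{loc}
\ddt\int\eta E\le\int\eta_tE-\eta\,m|j|^2+j\cdot X .
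\end{equation}
The field $X$ contains only two derivatives of $h$ and vanishes with $m$. Lemma \ref{ell} will show that $\int|X|^2/m\le C(1+D)^{5/6}$. So \eqref{loc} involves only the controlled part of the flux, for \emph{every} $\eta$.

\medskip\noindent{\bf Observation 4.}
Let $d=1$, and choose $W$ with $W_x=h$ and $W_t=-j$. The curve $\gamma:=(h,W-xh)$ is the graph of the multivalued Legendre transform of $W$, up to sign. For a function $\Theta(r,c)$ we compute $\partial_t(\Theta(\gamma)h_x)-\partial_x(\Theta(\gamma)h_t)=\Theta_c(\gamma)h_xW_t$. Hence, if $\Theta(\gamma)$ vanishes for large $|x|$,
\begin{equation}\label{leg}
\ddt\int_\R\Theta(\gamma)h_x\,dx=-\int_\R\Theta_c(\gamma)h_xj\,dx .
\end{equation}
Again only the controlled part of the flux appears, this time for all $\beta\geq0$.

\medskip
These observations lead to the following definition.

\begin{defn}\label{def}
Let $u_0\in W^{1,3}(\T^d)$ have mean zero. We call $h=P\cdot x+u$ a weak solution of \eqref{eq} with datum $h_0=P\cdot x+u_0$ if the following hold.
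\begin{enumerate}[(i)]
\item $u\in C(\T^d\times[0,\infty))$, $u(0)=u_0$, and $F(h(t))\le F_0$ for all $t$. There are $\mu\in L^2(0,\infty;W^{1,3/2})$ and a measurable field $j$, set to zero on $\{m=0\}$, such that $D\in L^1(0,\infty)$ and the last three relations of \eqref{eq} hold for a.e.\ $t$.
\item The mass balance \eqref{mass} holds in $\mathcal D'(I)$ for every level function.
\item $\ddt F(h)\le-D$ in $\mathcal D'(0,\infty)$.
\item If $\beta=0$, then \eqref{loc} holds in $\mathcal D'(I)$ for every test function $\eta\ge0$.
\end{enumerate}
\end{defn}

Our main result, Theorem \ref{exist}, gives a global weak solution for every such $h_0$ in the cases
\begin{equation}\label{cases}
d=2,\ \beta=0\qquad\text{and}\qquad d=1,\ \beta\ge0 .
\end{equation}
No monotonicity, symmetry or smallness is assumed. Proposition \ref{cons} shows that Definition \ref{def} does encode \eqref{eq}, and that monotone weak solutions are the solutions of \cite{GLLX}. Theorem \ref{ws} proves weak-strong uniqueness for $\beta=0$. Theorem \ref{flat} describes the facets for $\beta>0$, and shows that for $P=0$ the surface is flat after a time $T^*$ with
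\[
\frac{\beta\|h_0\|_{L^2}^4}{2F_0^2}\le T^*\le\frac{F_0^2}{512\,\beta^3}.
\]
Both constants are optimal.

Two problems are not settled here. One is existence for $d=2$ and $\beta>0$, where $X$ does not vanish on facets. The other is uniqueness for general data.

\subsection{Overview of our method and related methods}
We cut off the mobility and then remove the cutoff. The main difficulty is compactness in time, since the Aubin--Lions argument needs a bound on $h_t$. We argue instead by rigidity. If the approximations jumped from $h_-$ to $h_+$ in vanishing time, then \eqref{loc} would force $h_+$ to be flat wherever it differs from $h_-$. By \eqref{mass} the two surfaces would also have the same distribution of heights. These two facts imply $h_+=h_-$. In one dimension we use \eqref{leg}, and show that the Legendre curve, viewed as a signed measure, determines the surface.

Several ideas are borrowed. Encoding a velocity by an inequality for localized energies goes back to Brakke \cite{Br}, and a volume balance was added to it in \cite{ST}. Relative energy proofs of weak-strong uniqueness for such formulations appear in \cite{HL}. Weighted Hessian bounds for the $p$-Laplacian are known \cite{DS}, and we prove the version we need. The Legendre curve is a multivalued form of the unknown $w$ of \cite{GLLX}. Extinction by an energy inequality is the method of \cite{GK}.

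Section \ref{s2} proves existence, Section \ref{s3} consistency and uniqueness, and Section \ref{s4} flattening.

\subsection{Preliminaries}
Since $d\le2$, we have $W^{1,3}\subset C^{1/3}$ and $W^{1,3/2}\subset L^6$. We use the Gagliardo--Nirenberg inequality: for $V\ge0$ and $1\le s<q<\infty$,
\begin{equation}\label{gn}
\int V^q\le C\big(\|\nabla V\|_2+\|V\|_s\big)^{q-s}\int V^s .
\end{equation}
We also use the following regularity theorem \cite{DB,KM}. If $-\nabla\cdot(m\nabla h)=\mu\in L^6(\T^d)$, then $\nabla h\in C^\alpha$ for some $\alpha>0$, with a norm bounded in terms of $\|\nabla h\|_3$ and $\|\mu\|_6$.

The last two relations of \eqref{eq} say that $\mu\in\partial F(h)$. This inclusion is stable in the following sense.

\begin{lem}\label{closed}
Suppose that $F(h_n(t))\le F_0$ and $\mu_n(t)\in\partial F(h_n(t))$ for a.e.\ $t\in(0,T)$. Suppose also that $u_n\to u$ uniformly and $\mu_n\rightharpoonup\mu$ in $L^2(\T^d\times(0,T))$. Then $\nabla h_n\to\nabla h$ in $L^3(\T^d\times(0,T))$, and $\mu(t)\in\partial F(h(t))$ for a.e.\ $t$.
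\end{lem}
\begin{proof}
By uniform convexity,
\[
c\iint|\nabla h-\nabla h_n|^3\le\int_0^T\big(F(h)-F(h_n)\big)\,dt-\iint\mu_n(u-u_n).
\]
The right side has nonpositive upper limit, by lower semicontinuity and Fatou's lemma. We can then pass to the limit in the subgradient inequality, integrated against any nonnegative function of $t$.
\end{proof}

\section{Existence of weak solutions}\label{s2}

\subsection{Weighted estimates for $\beta=0$}
In this subsection the time is fixed. Constants depend on $F_0$, $P$ and $\eta$.

\begin{lem}\label{ell}
Let $\beta=0$, $F(h)\le F_0$ and $\mu=-\nabla\cdot z\in W^{1,3/2}$. Then $h\in C^{1,\alpha}\cap W^{2,2}_{loc}(\{m>0\})$. On $\{m>0\}$ put $n=\nabla h/m$, $A=m(I+n\otimes n)$ and $Q=\nabla^2h$, and set these to zero elsewhere.
\begin{enumerate}[(i)]
\item If $y$ is continuous, piecewise $C^1$ and nondecreasing, with $y(0)=0$, then
\begin{equation}\label{boch}
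\int\min\{y(m),my'(m)\}|Q|^2\le\int y(m)|\nabla\mu|,\qquad \int\tr(AQ^2)\le\int\nabla\mu\cdot\nabla h .
\end{equation}
Moreover, $z\in H^1$ and $\nabla z=AQ$.
\item We have $X=\mathcal AQ+\mathcal B$. The coefficients $\mathcal A,\mathcal B$ are functions of $(x,t,u,\nabla h)$, smooth for $\nabla h\ne0$, with
\begin{equation}\label{AB}
|\mathcal A|\le C(m+m^2),\qquad|\mathcal B|\le C(m^2+m^4).
\end{equation}
Let $Y:=m^{-1/2}X$ on $\{m>0\}$ and $Y:=0$ elsewhere. Then
\begin{gather}
\|Y\|_2^2\le C\Big(1+\int\frac{|\nabla\mu|^2}{1+m}\Big)^{5/6},\label{Y}\\
\|\mu\nabla\eta\|_2^2+\|\nabla\psi\|_2^2+\|E\|_{H^1}^2\le C\big(1+\|\nabla\mu\|_2^2\big)^{6/7}.\label{X}
\end{gather}
\item Suppose that $h_k$ satisfy the same hypotheses, $\|\nabla\mu_k\|_{3/2}\le\Lambda$, and $u_k\to u$ uniformly. Then $u_k\to u$ in $C^1$ and $Y_k\to Y$ in $L^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\mu\in L^6$, we have $h\in C^{1,\alpha}$. On the open set $\{m>0\}$ the equation is locally uniformly elliptic, and difference quotients give $h\in W^{2,2}_{loc}$ there.

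\emph{Proof of (i).} Let $y_\delta=(y-\delta)_+$ and $Z=y_\delta(m)n$. This field is in $H^1$ and has compact support in $\{m>0\}$. Its gradient is $BQ$, where $B=y_\delta'\,n\otimes n+(y_\delta/m)(I-n\otimes n)$. Therefore
\[
\int\nabla\mu\cdot Z=\int(\nabla\cdot z)(\nabla\cdot Z)=\int\partial_kz_i\,\partial_iZ_k=\int\tr(AQBQ).
\]
In a common eigenbasis of $A$ and $B$, the last integrand is $\sum_{i,k}A_iB_kQ_{ik}^2$, with $A_i\ge m$. Letting $\delta\to0$ gives the first inequality. The second follows by taking $y(m)=m$, for which $B$ increases to $I$.

In particular $\int m|Q|^2<\infty$. Let $\Psi\in C^1(\R^d)$ satisfy $|\Psi'(p)|\le C|p|$ near $0$. Cutting off near $p=0$ and passing to the limit shows that $\Psi(\nabla h)\in H^1$, with gradient $\Psi'(\nabla h)Q$. This applies to $z$, $m^{5/2}$ and $m^3$.

\emph{Proof of (ii).} We have $\mu=-\tr(AQ)$ and $\psi=-\frac23m^3\eta_r+z\cdot(P\eta_r-\eta_x)$. So both $\mu\nabla\eta$ and $\nabla\psi$ have the stated form and satisfy \eqref{AB}.

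Put $S=\int(m+m^3)|Q|^2$, which is finite because $m$ is bounded. Inequality \eqref{gn} with $V=m^{5/2}$, $q=14/5$, $s=6/5$ gives $\int m^7\le C(1+S)^{4/5}$. By \eqref{boch} with $y=m+m^3$,
\[
S\le C\Big(\int\frac{|\nabla\mu|^2}{1+m}\Big)^{1/2}\Big(1+\int m^7\Big)^{1/2}\le C\Big(\int\frac{|\nabla\mu|^2}{1+m}\Big)^{1/2}(1+S)^{2/5}.
\]
Since $\|Y\|_2^2\le C(1+S+\int m^7)$, this proves \eqref{Y}.

Similarly, put $S'=\int(m+m^4)|Q|^2$. Inequality \eqref{gn} with $V=m^3$, $q=8/3$, $s=1$ gives $\int m^8\le C(1+S')^{5/6}$. By \eqref{boch} with $y=m+m^4$, we get $S'\le C\|\nabla\mu\|_2(1+S')^{5/12}$. This proves \eqref{X}.

\emph{Proof of (iii).} The $u_k$ are bounded in $C^{1,\alpha}$, so $u_k\to u$ in $C^1$. By Rellich's theorem, $\mu_k\to\mu$ in $L^2$. On compact subsets of $\{m>0\}$,
\[
\tr\big(A_k(Q_k-Q)\big)=\mu-\mu_k+\tr\big((A-A_k)Q\big)\to0\quad\text{in }L^2 .
\]
The $A_k$ are equicontinuous and uniformly elliptic there. The interior $W^{2,2}$ estimate \cite[Theorem 9.11]{GT} gives $Q_k\to Q$ in $L^2(\{m\ge\delta\})$ for each $\delta>0$. On the other hand, \eqref{boch} with $y=\min\{m,2\delta\}$ gives $\int_{\{m_k<2\delta\}}m_k|Q_k|^2\le2\delta\Lambda$. By \eqref{AB}, the set $\{m<\delta\}$ thus contributes $O(\delta)$ to $\|Y_k-Y\|_2^2$ for large $k$.
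\end{proof}

\subsection{The regularized problem}
For $0<\ep\le1$ we replace the mobility by
\[
M_\ep(m):=\frac1{m+\ep}+\ep .
\]

\begin{lem}\label{reg}
There are $u^\ep\in C(\T^d\times[0,\infty))$ and $\mu^\ep\in L^2(0,\infty;H^1)$ with $u^\ep(0)=u_0$ and
\[
u^\ep_t+\nabla\cdot j^\ep=0,\qquad j^\ep=-M_\ep(m^\ep)\nabla\mu^\ep,\qquad\mu^\ep\in\partial F(h^\ep).
\]
With $D_\ep:=\int M_\ep|\nabla\mu^\ep|^2$, they satisfy $F(h^\ep(t))\le F_0$, $\ddt F(h^\ep)\le-D_\ep$ and $\int_0^\infty D_\ep\le F_0$. If $\beta=0$, then for every test function $\eta\ge0$,
\begin{equation}\label{loce}
\ddt\int\eta E\le\int\eta_tE-\eta M_\ep|\nabla\mu^\ep|^2+j^\ep\cdot X^\ep\quad\text{in }\mathcal D'(I).
\end{equation}
\end{lem}

\begin{proof}
{\bf Step 1. Construction.} Fix a time step $\tau$. Given $h^{k-1}$, put $M=M_\ep(|\nabla h^{k-1}|)$. Let $\|\cdot\|_*$ be the norm dual to $(\int M|\nabla\cdot|^2)^{1/2}$ on functions of mean zero. Let $h^k$ minimize $F(h)+\frac1{2\tau}\|h-h^{k-1}\|_*^2$. Then there is $\mu^k\in H^1\cap\partial F(h^k)$ with
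\[
h^k-h^{k-1}=\tau\nabla\cdot(M\nabla\mu^k),\qquad F(h^k)+\tau\int M|\nabla\mu^k|^2\le F(h^{k-1}).
\]
Since $\ep\le M\le1+1/\ep$, the piecewise affine interpolants of $u^k$ are bounded in $L^\infty_tW^{1,3}\cap C^{1/2}_tH^{-1}$. The piecewise constant interpolants of $\mu^k$ are bounded in $L^2_tH^1$. Along a subsequence $\tau\to0$, both interpolants of $u^k$ converge locally uniformly to the same limit. By Lemma \ref{closed} the gradients converge strongly, so the mobilities converge boundedly and in measure. The equation passes to the limit, and the inequalities follow by lower semicontinuity.

{\bf Step 2. The local inequality.} We drop the superscript $\ep$. It suffices to show that the right side of \eqref{loce} has nonnegative time integral when $\eta$ has compact support in time. Let the subscripts $1$ and $0$ denote values at times $t$ and $t-\tau$. By convexity,
\[
\eta_1E_1-\eta_0E_0\le\eta_1z_1\cdot\nabla(u_1-u_0)+\big(b_\tau(u_1-u_0)+\tau c_\tau\big)E_0 .
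\]
Here $b_\tau$ and $c_\tau$ are the averages of $\eta_r$ and $\eta_t$ over the segment from $(u_0,t-\tau)$ to $(u_1,t)$. The left side has zero space-time integral. Also $u_1-u_0=-\tau\nabla\cdot\bar j_\tau$, where $\bar j_\tau$ is the average of $j$ over $(t-\tau,t)$. Hence
\[
0\le\iint c_\tau E_0+\bar j_\tau\cdot\nabla\phi_\tau,\qquad\phi_\tau:=-\nabla\cdot(\eta_1z_1)+b_\tau E_0 .
\]
By \eqref{X}, both $\nabla\cdot(\eta z)$ and $E$ lie in $L^2_tH^1$, locally in time. Moreover,
\[
|\nabla(b_\tau E_0)|\le C|\nabla E_0|+C(1+m_0+m_1)E_0 .
\]
This is bounded in $L^2$, because $m\in L^\infty_tL^3$ and $E\in L^2_tL^6$. So $\phi_\tau\rightharpoonup\phi$ in $L^2_tH^1$, while $\bar j_\tau\to j$ in $L^2$. Letting $\tau\to0$ gives \eqref{loce}.
\end{proof}

We record three bounds that are uniform in $\ep$. H\"older's inequality, with $1/M_\ep\le m^\ep+1$ and $M_\ep\,(m^\ep)^2\le m^\ep+(m^\ep)^2$, gives
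\begin{equation}\label{unif}
\|\nabla\mu^\ep\|_{3/2}+\int m^\ep|j^\ep|\le CD_\ep^{1/2}.
\end{equation}
If $\beta=0$, then \eqref{Y}, \eqref{X} and $\ep\|\nabla\mu^\ep\|_2^2\le D_\ep$ give
\begin{equation}\label{MX}
\int M_\ep|X^\ep|^2\le\|Y^\ep\|_2^2+\ep\|X^\ep\|_2^2\le C(1+D_\ep)^{6/7}.
\end{equation}
Finally, $u^\ep$ satisfies \eqref{mass} for each of its level functions, by the usual chain rule for $u^\ep\in L^2_tH^1\cap H^1_tH^{-1}$. So for time-independent level functions,
\begin{equation}\label{massb}
\Big|\int\eta(x,u^\ep(t))-\int\eta(x,u^\ep(s))\Big|\le C|t-s|^{1/2}.
\end{equation}

\subsection{Equicontinuity in time}
The next proposition takes the place of an estimate for $h_t$.

\begin{prop}\label{equi}
Assume \eqref{cases}. Then the family $\{u^\ep\}_{0<\ep\le1}$ is uniformly equicontinuous on $\T^d\times[0,\infty)$.
\end{prop}

For $d=1$ we need a lemma. Let $h=Px+u$, $W'=h$ and $\gamma=(h,W-xh)$. The preimage under $\gamma$ of a compact subset of $\{(r,c):r\ne0\}$ is bounded. Indeed, if $P\ne0$ then $|h|\to\infty$ as $|x|\to\infty$, and if $P=0$ then $W$ is periodic. The bound depends only on the compact set, on $P$, on $\|u\|_\infty$ and, if $P=0$, on $\|W\|_\infty$.

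\begin{lem}\label{curve}
Let $h_\pm=Px+u_\pm$, where $u_\pm\in W^{1,3}(\T)$ have mean zero and $h_-$ is not constant. Let $W_\pm'=h_\pm$. Suppose that
\[
\int_\R\Theta(\gamma_+)h_+'\,dx=\int_\R\Theta(\gamma_-)h_-'\,dx\qquad\text{for all }\Theta\in C_c^\infty(\{r\ne0\}).
\]
Then $W_+=W_-$.
\end{lem}

\begin{proof}
Let $G_\pm$ be the set of points where $h_\pm'$ exists and is not zero. There $\gamma_\pm'(x)=h_\pm'(x)(1,-x)$. Since $h_\pm$ is absolutely continuous, $h_\pm(\R\setminus G_\pm)$ is a null set.

Suppose that $\gamma_a(x)=\gamma_b(y)$, with $a,b\in\{+,-\}$, $x\in G_a$, $y\in G_b$ and $x\ne y$. The two tangent vectors are linearly independent, so $(x,y)$ is an isolated solution of this equation. Hence there are only countably many such pairs. So there is a Borel null set $\mathcal N\ni0$ such that
\[
\gamma_a(x)=\gamma_b(y),\quad h_a(x)\notin\mathcal N\qquad\Longrightarrow\qquad x=y .
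\]

By hypothesis, the images of the signed measures $h_\pm'\,dx$ under $\gamma_\pm$ agree on $\{r\ne0\}$. Let $U=\{\gamma_+\ne\gamma_-\}$, and let $B\subset U\setminus h_+^{-1}(\mathcal N)$ be compact. The preimage of $\gamma_+(B)$ under $\gamma_+$ is $B$, and its preimage under $\gamma_-$ is empty. Hence $\int_Bh_+'=0$. Also $h_+'=0$ a.e.\ on $h_+^{-1}(\mathcal N)$. So $h_+'=0$ a.e.\ on $U$, and by symmetry the same holds for $h_-'$.

Outside $U$ we have $h_+=h_-$, so $h_+'=h_-'$ a.e.\ on $\R$. The means agree, hence $h_+=h_-$ and $W_+-W_-$ is constant. If this constant were not zero, then $U=\R$ and $h_-$ would be constant.
\end{proof}

\begin{proof}[Proof of Proposition \ref{equi}]
The $u^\ep(t)$ are bounded in $C^{1/3}$, so only continuity in time is at issue. If it fails, there are $\theta>0$, solutions $u^n=u^{\ep_n}$ and times $s_n<t_n$ with
\[
t_n-s_n\to0,\qquad\|u^n(t_n)-u^n(s_n)\|_\infty\ge\theta .
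\]
We may assume that $u^n(s_n)\to u_-$ and $u^n(t_n)\to u_+$, uniformly and weakly in $W^{1,3}$. Then $u_+\ne u_-$.

{\bf Case 1: $\beta=0$.} Let $\eta(x,r)\ge0$ vanish in a neighborhood of the graph of $u_-$. For large $n$, the localized energy $\int\eta E(\nabla h^n)$ vanishes for $t$ near $s_n$. By \eqref{loce} and \eqref{MX}, its value at time $t$ is at most
\[
C\int_{s_n}^{t}(1+D_{\ep_n})^{13/14}.
\]
This holds for a.e.\ $t>s_n$, and then for all $t>s_n$ by lower semicontinuity. At $t=t_n$ the bound tends to zero, by H\"older's inequality. Therefore $\int\eta(x,u_+)|\nabla h_+|^3=0$. Since $\eta$ is arbitrary,
\[
\nabla h_+=0\quad\text{a.e.\ on the open set }U:=\{u_+\ne u_-\}.
\]
So $h_+$ takes only countably many values on the lift of $U$ to $\R^d$.

By \eqref{massb}, $\int\Phi(h_+)=\int\Phi(h_-)$ for all smooth $1$-periodic $\Phi$. Thus $h_+$ and $h_-$ have the same distribution modulo $1$. They agree outside $U$, so they also have the same distribution on $U$. Hence $h_-$ takes values in a countable set a.e.\ on $U$, and $\nabla h_-=0$ a.e.\ on $U$. We conclude that $\nabla u_+=\nabla u_-$ a.e.\ on $\T^d$. Since the means agree, $u_+=u_-$, a contradiction.

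{\bf Case 2: $d=1$.} If $h_-$ is constant, then $P=0$ and $u_-=0$, and \eqref{massb} with $\eta=r^2$ gives $u_+=0$. So $h_-$ is not constant. Put
\[
W^n(x,t):=\int_0^xh^n(y,s_n)\,dy-\int_{s_n}^tj^n(x,t')\,dt' .
\]
Then $W^n_x=h^n$, $W^n_t=-j^n$, and $W^n$ is continuous. Decrease $t_n$ to the first time at which
\[
\|u^n(t)-u^n(s_n)\|_\infty+\|W^n(t)-W^n(s_n)\|_\infty=\theta .
\]
Along a subsequence, $W^n(s_n)\to W_-$ and $W^n(t_n)\to W_+$ locally uniformly, and $W_+\neq W_-$. We now write $h_+$ for $W_+'$.

Let $\Theta\in C_c^\infty(\{r\ne0\})$. On $[s_n,t_n]$, the function $\Theta(\gamma^n)$ is supported in a fixed bounded interval of $x$. Identity \eqref{leg} holds for the mollifications of $W^n$ in $x$. It holds for $W^n$ as well, because $h^n_x$ and $j^n$ are locally in $L^2$. By \eqref{unif}, the quantity $\int_\R\Theta(\gamma^n)h^n_x$ changes by at most $C(t_n-s_n)^{1/2}$ between $s_n$ and $t_n$. In the limit we obtain the hypothesis of Lemma \ref{curve}. So $W_+=W_-$, a contradiction.
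\end{proof}

\subsection{Passage to the limit}

\begin{thm}\label{exist}
Assume \eqref{cases}. For every $P\in\mathbb Z^d$ and every $u_0\in W^{1,3}(\T^d)$ of mean zero, \eqref{eq} has a weak solution on $[0,\infty)$ with datum $h_0=P\cdot x+u_0$. It is the locally uniform limit of $h^\ep$ along a sequence $\ep\to0$.
\end{thm}

\begin{proof}
Put $f^\ep:=-M_\ep^{1/2}\nabla\mu^\ep$, so that $j^\ep=M_\ep^{1/2}f^\ep$ and $\|f^\ep\|_2^2=D_\ep$. By Proposition \ref{equi} and \eqref{unif}, along a sequence $\ep\to0$,
\[
u^\ep\to u\ \text{locally uniformly},\qquad\mu^\ep\rightharpoonup\mu\ \text{in }L^2_tW^{1,3/2},\qquad f^\ep\rightharpoonup f\ \text{in }L^2 .
\]
Fix $T>0$. By Lemma \ref{closed}, $\nabla h^\ep\to\nabla h$ in $L^3(\T^d\times(0,T))$ and $\mu\in\partial F(h)$. Consequently
\[
M_\ep^{-1/2}\to m^{1/2},\qquad M_\ep^{1/2}\nabla h^\ep\to m^{-1/2}\nabla h\qquad\text{in }L^2(\T^d\times(0,T)),
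\]
where the last limit is zero on $\{m=0\}$. Define $j:=m^{-1/2}f$ on $\{m>0\}$. The first limit gives $\nabla\mu=-m^{1/2}f=-mj$. Parts (i) and (iii) of Definition \ref{def} now follow by lower semicontinuity. On a compact time interval, a level function for $u$ is also one for $u^\ep$ when $\ep$ is small. So the second limit gives (ii).

Let $\beta=0$. To pass to the limit in \eqref{loce}, it remains to prove that
\begin{equation}\label{strong}
M_\ep^{1/2}X^\ep\to Y\quad\text{in }L^2,\text{ locally in time}.
\end{equation}
Fix $\Lambda$, and fix a time $t$ at which $\mu(t)\in W^{1,3/2}\cap\partial F(h(t))$. Along those $\ep$ for which $D_\ep(t)\le\Lambda$, Lemma \ref{ell}(iii) gives $Y^\ep\to Y$ in $L^2(\T^d)$. Also $m^\ep M_\ep$ is bounded and tends to $1$ on $\{m>0\}$. Hence
\[
M_\ep^{1/2}X^\ep=(m^\ep M_\ep)^{1/2}Y^\ep\to Y\quad\text{in }L^2(\T^d).
\]
The set of times where $D_\ep>\Lambda$ has measure at most $F_0/\Lambda$. So $\|M_\ep^{1/2}X^\ep-Y\|_2^2\to0$ in measure in $t$. By \eqref{Y} and \eqref{MX} this quantity is locally bounded in $L^{7/6}_t$, and \eqref{strong} follows.

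Thus $j^\ep\cdot X^\ep=f^\ep\cdot M_\ep^{1/2}X^\ep$ converges weakly to $f\cdot Y=j\cdot X$. The term $\iint\eta|f^\ep|^2$ is lower semicontinuous, and $|f|^2\ge m|j|^2$. This proves (iv).
\end{proof}

\section{Consistency and weak-strong uniqueness}\label{s3}

We first check that Definition \ref{def} determines the velocity of the surface.

\begin{prop}\label{cons}
Let $h$ be a weak solution.
\begin{enumerate}[(i)]
\item Let $\beta=0$. If $h$ is smooth and $\nabla h\ne0$ in an open subset of space-time, then \eqref{eq} holds there classically.
\item Let $d=1$ and $u_t\in L^1(\T\times I)$. For a.e.\ $t\in I$, the flux $j$ extends from $\{m>0\}$ to a function in $W^{1,1}(\T)$ that satisfies $h_t+j_x=0$ on all of $\T$.
\item Let $d=1$, $P=1$, and let $h(\cdot,t)$ be nondecreasing for $0\le t\le T$. Let $\rho(t)$ be the image of $dx$ under $h(\cdot,t):\T\to\T$, and let $w$ be the mean-zero solution of $w_{rr}=\rho-1$. Then $w\in H^1(0,T;L^2)$ and $-w_t\in\partial\mathcal F(w)$. Here $\mathcal F(w)=\frac13\int\rho_{ac}^{-2}\,dr$ if $\rho=w_{rr}+1$ is a nonnegative measure, and $\mathcal F(w)=+\infty$ otherwise.
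\end{enumerate}
\end{prop}

Up to a change of time unit, the inclusion in (iii) is the evolution solved in \cite{GLLX}. It has at most one solution with given datum, because $\mathcal F$ is convex. Since $\rho$ and the condition $\int u=0$ determine $h$, monotone weak solutions are unique.

\begin{proof}
\emph{Proof of (i).} Let $\zeta\ge0$ be smooth with compact support in the open set. For $K\in\R$ take $\eta=\zeta\,(1+K(r-u)+K^2(r-u)^2)\ge0$. Then $\phi=-\nabla\cdot(\zeta z)+K\zeta E$. Subtracting \eqref{loc} from the identity $\ddt\int\eta E=\int\eta_tE+h_t\phi$ gives $\iint\phi\,(h_t+\nabla\cdot j)\le0$. Letting $K\to\pm\infty$, we obtain $\iint\zeta E\,(h_t+\nabla\cdot j)=0$.

\emph{Proof of (ii).} For a.e.\ $t$ we have $z\in W^{2,3/2}\subset C^1$ and
\begin{equation}\label{hz}
h_x=\operatorname{sgn}(z)\,(|z|-\beta)_+^{1/2}.
\end{equation}
Fix such a time which is also a Lebesgue point of $u_t$ and $h_xj$, as functions with values in $L^1(\T)$. Let $\tilde j$ be a periodic primitive of $-u_t$. By \eqref{mass}, $\int(\tilde j-j)\,\partial_x(\eta_r)=0$ for every level function defined near this time.

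Let $I_1,I_2$ be disjoint compact intervals on which $h_x\ne0$. Let $\zeta_i$ be smooth and supported in the interior of $h(I_i)$, and suppose that
\[
\xi:=\zeta_1(h)h_x\mathbf 1_{I_1}+\zeta_2(h)h_x\mathbf 1_{I_2}
\]
has mean zero. A primitive of $\xi$ is a smooth function of $h$ on each $I_i$. It is locally constant near the endpoints and outside these intervals. So it is the restriction to the graph of $\eta_r$, for some $\eta$ that is a level function at all nearby times. Hence $\int(\tilde j-j)\xi=0$ for all such $\xi$. Therefore $\tilde j-j$ is a.e.\ equal to a constant on $\{m>0\}$.

\emph{Proof of (iii).} Define $J$ by $J(h(x))=j(x)$ on $\{m>0\}$. Then $\int J^2dr=D$. We have $\mu_x=-jh_x$ and, by \eqref{hz}, $(\frac23m^3)_x=-\mu h_x$. Hence $\frac23m^3=\sigma(h)$ for some $\sigma\in H^2(\T)$ with $\sigma\ge0$ and $\sigma''=J$. Taking $\eta=\Phi(r+x)$ in \eqref{mass} gives $\rho_t=J_{rr}$, that is, $w_t=\sigma''$.

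By the area formula, $\sigma=\frac23\rho_{ac}^{-3}$ a.e. The singular part of $\rho$ is the image of $\mathbf 1_{\{m=0\}}dx$, so it is carried by $\{\sigma=0\}$. Therefore, whenever $\mathcal F(\tilde w)<\infty$,
\[
\mathcal F(\tilde w)-\mathcal F(w)\ge-\int\sigma(\tilde\rho_{ac}-\rho_{ac})\,dr\ge-\int\sigma\,d(\tilde\rho-\rho)=-\int w_t(\tilde w-w)\,dr .\qedhere
\]
\end{proof}

When $\beta=0$, equation \eqref{eq} is uniformly parabolic near any smooth surface with nonvanishing slope. Such data therefore have a smooth solution for a short time. The next theorem shows that no weak solution can leave it, for instance by creating a facet.

\begin{thm}\label{ws}
Let $\beta=0$ and $d\in\{1,2\}$. Let $g=P\cdot x+\bar u$ be a smooth solution of \eqref{eq} on $[0,T]$ with $\nabla g\ne0$ everywhere. Then every weak solution $h$ with $h_0=g(0)$ equals $g$ on $[0,T]$.
\end{thm}

\begin{proof}
The subscript $g$ marks quantities computed from $g$, and constants may depend on $g$. Put
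\[
v:=h-g,\qquad e:=E-E_g-z_g\cdot\nabla v,\qquad\mathcal E:=\int e .
\]
Since $\min m_g>0$, we have $e\ge c(1+m)|\nabla v|^2$. Also $\mathcal E\le C$.

{\bf Step 1. A relative energy adapted to \eqref{loc}.} The usual relative energy $\mathcal E$ contains the term $\int\mu_gv$, whose time derivative involves the flux on the facets of $h$. We replace it by a localized energy. Take
\[
\eta:=1+a(r-\bar u)+K(r-\bar u)^2,\qquad a:=-\mu_g/E_g ,
\]
with $K$ so large that $\eta\ge1/2$. Since $\int z_g\cdot\nabla v=-\int avE_g$,
\[
\mathcal R:=\int\eta E-F(g)=\int e+av(E-E_g)+Kv^2E .
\]
We have $|E-E_g|\le C(|\nabla v|+e)$ and $E\ge c-Ce$. So, after enlarging $K$, there is $\delta_0>0$ such that
\begin{equation}\label{coer}
\mathcal R\ge\tfrac12\mathcal E+\|v\|_2^2\qquad\text{whenever }\|v\|_\infty\le\delta_0 .
\end{equation}
By continuity of $v$, it suffices to prove that $\mathcal R=0$ on any interval $(0,T')$ on which $\|v\|_\infty\le\delta_0$. As $t\to0$ we have $u(t)\to u_0$ uniformly and $F(h(t))\le F_0$. Hence $u(t)\to u_0$ in $W^{1,3}$, and $\mathcal R(t)\to0$.

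{\bf Step 2. The differential inequality.} Put $\tilde f:=m^{1/2}(j-j_g)$ and $\tilde Y:=Y-\eta m^{1/2}j_g$. Since $\nabla\phi=X-\eta mj$,
\[
-\eta m|j|^2+j\cdot X=-\eta|\tilde f|^2+\tilde f\cdot\tilde Y+j_g\cdot\nabla\phi .
\]
Moreover, $\int j_g\cdot\nabla\phi=\int g_t\phi=\int\eta z\cdot\nabla g_t+\eta_rEg_t$, and $\eta_t+g_t\eta_r=a_tv$. So \eqref{loc} gives
\[
\ddt\mathcal R\le-\tfrac14\|\tilde f\|_2^2+\|\tilde Y\|_2^2+\int a_tvE+(\eta z-z_g)\cdot\nabla g_t .
\]
The part of the last integral that is linear in $v$ equals
\[
\int a_tvE_g+av\,z_g\cdot\nabla g_t+A_g\nabla v\cdot\nabla g_t=\int v\,\partial_t(aE_g+\mu_g)=0 .
\]
The remainder is at most $C(\mathcal E+\|v\|_2^2)$, because $p\mapsto|p|p$ has bounded second derivatives.

By Lemma \ref{ell}(ii), $\tilde Y=m^{-1/2}\mathcal A(Q-Q_g)+\mathcal C$, where
\[
\mathcal C:=m^{-1/2}(\mathcal AQ_g+\mathcal B)-\eta m^{1/2}j_g
\]
is a function of $(x,t,v,\nabla h)$. For $h=g$ we have $\phi=\mu_g+aE_g=0$, so $X=m_gj_g$. Thus $\mathcal C$ vanishes at $(v,\nabla h)=(0,\nabla g)$. It is smooth near that point and is bounded by $C(1+m^{7/2})$ everywhere. Hence
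\begin{equation}\label{R}
\ddt\mathcal R\le-\tfrac14\|\tilde f\|_2^2+C\mathcal S+C\mathcal R,\qquad\mathcal S:=\int(m+m^3)|Q-Q_g|^2+|\nabla v|^7 .
\end{equation}
We claim that for every $\theta>0$,
\begin{equation}\label{claim}
\mathcal S\le\theta\|\tilde f\|_2^2+C_\theta\mathcal E .
\end{equation}
Given this, \eqref{coer}, \eqref{R} and Gronwall's inequality finish the proof. The next two steps prove \eqref{claim}, starting from the identity
\begin{equation}\label{dmu}
\nabla\mu-\nabla\mu_g=-m^{1/2}\tilde f-(m-m_g)j_g .
\end{equation}

{\bf Step 3. Moderate slopes.} By the second inequality in \eqref{boch} and $\nabla z=AQ$,
\[
\int\nabla\mu\cdot\nabla v\ge\int\tr\big(AQ(Q-Q_g)\big).
\]
Let $\kappa:\R^d\to\R^d$ be smooth, zero near $0$, and equal to the identity for $|p|\ge\frac12\min m_g$. Write $\kappa'=\kappa'(\nabla h)$. Then $|\kappa(\nabla h)-\nabla h|+|\kappa'-I|\le Ce$. Testing $\nabla\mu_g$ with the $H^1$ field $\kappa(\nabla h)-\nabla g$ therefore gives
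\[
\int\nabla\mu_g\cdot\nabla v=\int\tr\big(A_gQ_g\kappa'(Q-Q_g)\big)+O(\mathcal E).
\]
Subtracting, we obtain
\[
\int\nabla(\mu-\mu_g)\cdot\nabla v\ge\int m|Q-Q_g|^2+\int\tr\big((AQ_g-A_gQ_g\kappa')(Q-Q_g)\big)-C\mathcal E .
\]
We have $|AQ_g-A_gQ_g\kappa'|\le Cm^{1/2}|\nabla v|$. For $m\ge\frac12\min m_g$ this follows from $|A-A_g|\le C|\nabla v|$. Otherwise it follows from $|A|+|\kappa'|\le Cm$ and $|\nabla v|\ge c$. By \eqref{dmu} and Young's inequality,
\begin{equation}\label{mod}
\int m|Q-Q_g|^2\le C\|\tilde f\|_2\,\mathcal E^{1/2}+C\mathcal E .
\end{equation}

{\bf Step 4. Large slopes.} Let $R=1+\max m_g$. Put
\[
y=(m-R)_+^3,\qquad S=\int y|Q|^2,\qquad L=\mathcal E+\int(m-R)_+^7 .
\]
On $\{m>R\}$ we have $1\le m^3\le Ce$, and so $\int my^2+my\le CL$. By \eqref{boch} and $|\nabla\mu|\le m^{1/2}|\tilde f|+Cm$,
\[
S\le C\|\tilde f\|_2L^{1/2}+CL\le\theta\|\tilde f\|_2^2+C_\theta L .
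\]
Now apply \eqref{gn} to $V=(m-R)_+^{5/2}$, for which $\|\nabla V\|_2^2\le CS$ and $\int V^{6/5}\le C\mathcal E$. Since $\mathcal E\le C$, we get for any $\theta'>0$
\[
L\le C(1+S^{4/5})\,\mathcal E\le\theta'S+C_{\theta'}\mathcal E .
\]
Choosing $\theta'$ small in terms of $\theta$ yields $S+L\le C\theta\|\tilde f\|_2^2+C_\theta\mathcal E$. Finally, splitting at $m=2R$,
\[
\mathcal S\le C\int m|Q-Q_g|^2+C(S+L).
\]
Together with \eqref{mod}, this proves \eqref{claim}.
\end{proof}

\section{Facets and finite-time flattening}\label{s4}

The results of this section hold for every weak solution, however it was constructed.

\begin{thm}\label{flat}
Assume \eqref{cases}, and let $h$ be a weak solution.
\begin{enumerate}[(i)]
\item There is $c=c(F_0,P)>0$ such that $F(h(t))-E(P)\le(F_0-E(P))e^{-ct}$.
\item Let $d=1$ and $\beta>0$. For a.e.\ $t$ at which $h(\cdot,t)$ is not constant, it is a $C^1$ function with a finite number $N(t)$ of peaks per period, and as many valleys. Each of them is a facet of positive width $\ell$, on which $\mu=2\beta/\ell$ for a peak and $\mu=-2\beta/\ell$ for a valley. Setting $N=0$ when $h$ is constant, we have
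\[
\int_0^\infty N(t)^4\,dt\le\frac{F_0^2}{512\,\beta^3}.
\]
\item If in addition $P=0$ and $h_0\not\equiv0$, then $T^*:=\sup\{t:h(\cdot,t)\not\equiv0\}$ satisfies
\[
\frac{\beta\|h_0\|_2^4}{2F_0^2}\le T^*\le\frac{F_0^2}{512\,\beta^3}.
\]
Neither constant can be improved.
\end{enumerate}
\end{thm}

\begin{proof}
By Definition \ref{def}, $F(h(t))$ agrees a.e.\ with a nonincreasing function, bounded by $F_0$, whose derivative is at most $-D$. In particular,
\begin{equation}\label{FD}
\int_0^\infty FD\,dt\le\tfrac12F_0^2 .
\end{equation}

\emph{Proof of (i).} By the subgradient inequality and the Sobolev inequality,
\[
F(h)-E(P)\le\int\mu u\le C\|\nabla\mu\|_{3/2}\|u\|_2\le CD^{1/2}\|m\|_3^{1/2}\|u\|_2 .
\]
If $P=0$, then $\|m\|_3^{1/2}\|u\|_2\le CF^{1/2}$. If $P\ne0$, then $\|m\|_3\le C$ and $\|u\|_2^2\le C(F-E(P))$. In both cases $F-E(P)\le CD$. This gives the decay for a.e.\ $t$, and lower semicontinuity gives it for all $t$.

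\emph{Proof of (ii).} Fix a time at which $z\in C^1$, \eqref{hz} holds, and $h$ is not constant. On a component of $\{|z|<\beta\}$ we have $h_x=0$, so $\mu_x=-mj=0$ and $z$ is affine. Hence $z$ crosses the component from $\beta$ to $-\beta$, or the reverse, with slope $-\mu=\mp2\beta/\ell$. The component is accordingly a peak or a valley. There are finitely many components, because $\mu$ is bounded. Between them $h$ is monotone, so peaks and valleys alternate.

The $2N$ widths $\ell_i$ have sum at most $1$, and $\mu$ alternates in sign. Thus
\[
\int|\mu_x|\ge2\sum_{i=1}^{2N}\frac{2\beta}{\ell_i}\ge16\beta N^2 .
\]
On the other hand, $(\int|\mu_x|)^2\le D\int m\le DF/\beta$. Hence $256\beta^3N^4\le FD$, and \eqref{FD} gives the claim.

\emph{Proof of (iii).} Since $u$ is continuous and the energy is essentially nonincreasing, $h$ is not constant for a.e.\ $t<T^*$. As $P=0$, we have $N\ge1$ at these times. So (ii) gives the upper bound. For the lower bound, take $\eta=r^2/2$ in \eqref{mass} and use \eqref{FD}:
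\[
\tfrac12\|h_0\|_2^2=-\int_0^{T^*}\!\!\int h_xj\le\int_0^{T^*}\Big(\frac{FD}\beta\Big)^{1/2}dt\le\Big(\frac{T^*F_0^2}{2\beta}\Big)^{1/2}.
\]

Finally, let $h_0$ equal $a$ and $-a$ on two intervals of equal length, joined by two affine pieces of width $\delta$. Let $\delta\to0$ and $a/\delta\to0$. Then $\|h_0\|_2=a(1+o(1))$ and $F_0=4\beta a(1+o(1))$. Both bounds equal $(1+o(1))\,a^2/(32\beta)$, so both constants are optimal.
\end{proof}

\end{document}
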